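\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\algorithmicrequire}{\textbf{Input:}}
\renewcommand{\algorithmicensure}{\textbf{Output:}}

\title{An $O(\log\alpha\log\log\alpha)$-Approximation for Feedback Vertex Sets\\ in Digraphs of Independence Number $\alpha$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the minimum-weight feedback vertex set problem in digraphs of independence number $\alpha$, a class that ranges from tournaments ($\alpha=1$) to arbitrary digraphs. We give a deterministic $O(\log\alpha\log\log\alpha)$-approximation algorithm whose running time is a polynomial independent of $\alpha$. The best previously published ratio in terms of $\alpha$ was $2\alpha$, obtained in randomized time $n^{O(\alpha^2)}$ by Gupta et al. Our guarantee holds against the natural linear programming relaxation. Hence, in Seymour's $O(\log n\log\log n)$ bound on the integrality gap, the number of vertices can be replaced by the independence number.
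\end{abstract}

\section{Introduction}
A \emph{feedback vertex set (FVS)} of a digraph is a set of vertices that meets every directed cycle. Finding one of minimum weight is a classical covering problem. On $n$-vertex digraphs the best published approximation ratio is $O(\log n\log\log n)$. It comes from Seymour's bound on the integrality gap of the natural linear program~\cite{Seymour}, which Even, Naor, Schieber and Sudan~\cite{ENSS} turned into an algorithm. No constant ratio is possible under the Unique Games Conjecture~\cite{GHMRC,Svensson}, and a recent preprint derives the same conclusion from $\mathsf P\ne\mathsf{NP}$~\cite{OpenAI}.

Tournaments are much easier. Cai, Deng and Zang~\cite{CDZ} obtained the ratio $5/2$, and Mnich, Vassilevska Williams and V\'egh~\cite{MVV} obtained $7/3$. The ratio $2$ is now achievable with randomization~\cite{LMMPPS} and without it~\cite{Det2}.

A natural parameter that connects these two cases is the \emph{independence number} $\alpha$, the largest size of a set of pairwise non-adjacent vertices. An induced cycle has at most $2\alpha+1$ vertices, which gives an easy $(2\alpha+1)$-approximation. Gupta, Modak, Saurabh and Seetharaman~\cite{GMSS} improved the ratio to $2\alpha$ with a randomized algorithm running in time $n^{O(\alpha^2)}$, and asked whether the exponent can be made independent of $\alpha$. These bounds are linear in $\alpha$, while the general bound is nearly logarithmic in $n$. It is therefore natural to ask whether the loss in the general bound is caused by the size of the digraph or only by its independent sets. We show that independent sets account for all of it.

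\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time algorithm that, given a digraph with non-negative rational vertex weights and independence number at most $\alpha$, where $\alpha\ge4$, finds a feedback vertex set of weight at most $O(\log\alpha\log\log\alpha)$ times the minimum weight of a fractional feedback vertex set. The algorithm does not need to know $\alpha$, and the polynomial does not depend on $\alpha$.
\end{theorem}

Taking $\alpha=n$ recovers the $O(\log n\log\log n)$ bound. The integrality gap is known to reach $\Omega(\log n)$~\cite{Seymour,ENSS}, and hence $\Omega(\log\alpha)$, so the theorem is tight up to the factor $\log\log\alpha$. It also answers the question of Gupta et al. Our ratio is below $2\alpha$ once $\alpha$ exceeds an absolute constant, and up to that constant their algorithm runs in time bounded by a fixed polynomial. We have not tried to optimize the constants. A consequence for acyclic sets and colouring is given in Sect.~\ref{sec:colour}.

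\paragraph{Overview.}
We follow the two-stage plan of Mnich, Vassilevska Williams and V\'egh~\cite{MVV}. Their first stage removes the vertices of large fractional value, which destroys all small dense obstructions. Their second stage arranges the remaining vertices in layers by distance from suitable pivots, and the absence of obstructions forces these layers to be well behaved.

Our first stage removes the vertices of fractional value $\Omega(1/(\log\alpha\log\log\alpha))$. Afterwards, in the distance defined by the fractional solution, every arc is very short while every cycle has length at least $1$. The second stage repeatedly splits the digraph by deleting layers around pivots. The usual analysis charges a vertex whenever the piece containing it shrinks, and this costs a factor $\log n$. We instead charge a split to the non-adjacent pairs that it separates. For this we use a potential based on graph entropy, which starts at $O(\log\alpha)$ times the fractional optimum. It then suffices to find, in any piece $S$, one split that costs at most $O(\log\log\alpha)$ times the drop in potential.

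To find it, we regard the fractional cost of a vertex as its mass. In a transitive tournament, each vertex separates the vertices it reaches from those that reach it. We measure how far $S$ is from this picture by a number $W$, its \emph{width}. For every position $t$, some vertex reaches mass at least $t-W$ within a short distance, and is reached within a short distance from all but $t+W$ of the mass. A layer around this vertex cuts $S$ near position $t$ at cost $O(W)$. We then take the position that determines $W$ and look for a better vertex there. This attempt has to fail, and we show that each way of failing exposes enough non-adjacent pairs to pay for a split.

\subsection{Related work}
Digraphs of bounded independence number were studied as a generalization of tournaments by Fradkin and Seymour~\cite{FS}. Modak~\cite{Modak} gives a $2$-approximation for two other generalizations, locally semicomplete and quasi-transitive digraphs. An and Filtser~\cite{AF} study directed low-diameter decompositions under structural restrictions such as bounded treewidth.

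Several of our tools are known. Lemma~\ref{lem:layer} is the region-growing argument of Leighton and Rao~\cite{LR} and of Garg, Vazirani and Yannakakis~\cite{GVY}. The use of doubly exponential volume thresholds, which is the source of the factor $\log\log\alpha$, goes back to Seymour~\cite{Seymour}; see also~\cite{ENSS,BFHL}. Fox, Keevash and Sudakov~\cite{FKS} charged cuts to non-adjacent pairs when bounding feedback arc sets in digraphs without short cycles. Our potential is built from K\"orner's graph entropy~\cite{Korner}, in the form given by Csisz\'ar et al.~\cite{CKLMS}. Kahn and Kim~\cite{KK} used graph entropy as a measure of progress for sorting under partial information. We prove all the properties that we need.

\section{Description of the Algorithm}\label{sec:alg}
Let $D=(V,A)$ be a digraph without loops, with weights $w:V\to\mathbb Q_{\ge0}$. Two vertices are \emph{adjacent}, or \emph{neighbours}, if they are joined by an arc in at least one direction. For $S\subseteq V$, let $\alpha(S)$ be the independence number of $D[S]$. All cycles are directed, and $\log$ denotes the binary logarithm. We use the relaxation
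\begin{equation}\tag{LP}\label{lp}
\min\ w^Tx\qquad\text{subject to}\qquad x(V(\Gamma))\ge1\ \text{ for every cycle }\Gamma,\qquad x\ge0 .
\end{equation}
It can be solved in polynomial time, since separation is a shortest cycle computation. Fix an optimal solution $x$, and let $OPT=w^Tx$.

For now, assume that we are given a power of two $\alpha\ge16$ with $\alpha\ge\alpha(V)$. Set
\[
L=\lceil\log\log\alpha\rceil,\qquad \lambda=CL,\qquad \delta=\frac1{\lambda\log\alpha},
\]
where $C$ is a sufficiently large absolute integer constant. In Sect.~\ref{sec:divide}, the constants hidden in $O(\cdot)$ and $\Omega(\cdot)$ are absolute and do not depend on $C$.

The first stage deletes all vertices outside $V'=\{v: x_v<\delta,\ w(v)>0\}$. The \emph{mass} of a vertex is $\mu(v)=w(v)x_v$. Note that
\begin{equation}\label{eq:light}
\mu(Z)\le\delta\,w(Z)\qquad\text{for all }Z\subseteq V'.
\end{equation}

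A \emph{division} of $S\subseteq V'$ consists of a set $Z\subseteq S$ and a partition of $S\setminus Z$ into \emph{parts} $S_1,\dots,S_k$, such that every cycle of $D[S\setminus Z]$ lies within one part. We allow empty parts. The \emph{cost} of the division is $w(Z)$. Applying a further division to one of the parts gives another division of $S$, which we call a \emph{refinement}.

We now define the potential. Let
\begin{equation}\label{eq:phi}
\Phi(S)=\max_{I}\sum_{v\in S:\ \mu(v)>0}\mu(v)\,\ln\frac{\Pr[v\in I]\,\mu(S)}{\mu(v)},
\end{equation}
where the maximum is over all distributions of a random independent set $I\subseteq S$. For example, $\Phi(S)=0$ if $D[S]$ is a tournament, and $\Phi(S)=\mu(S)\ln|S|$ if $S$ is independent and its vertices have equal mass. Put
\[
\Psi(S)=\Phi(S)+\mu(S)\varphi(S),\qquad\text{where}\qquad
\varphi(S)=\begin{cases}1+\alpha(S)/\alpha&\text{if }|S|\ge2,\\ 0&\text{otherwise.}\end{cases}
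\]
The \emph{gain} of a division is $\Psi(S)-\sum_i\Psi(S_i)$. Costs and gains add up under refinement. A division is \emph{profitable} if its gain is positive and its cost is at most $\lambda$ times its gain. The potential is used only in the analysis, and the algorithm never computes it.

\begin{algorithm}[htb]
\begin{algorithmic}[1]
\Require A digraph $D=(V,A)$ with weights $w$, and the bound $\alpha$.
\Ensure A feedback vertex set $F$ of weight $O(\log\alpha\log\log\alpha)\cdot OPT$.
\State Solve \eqref{lp}. Set $F:=V\setminus V'$ and $\mathcal S:=\{V'\}$.
\While{some $S\in\mathcal S$ has $|S|\ge2$ and $\mu(S)>0$}
\State Run \textsc{Divide} (Algorithm~\ref{alg:divide}) on $S$ to obtain a division $(Z;S_1,\dots,S_k)$.
\State Add $Z$ to $F$, and replace $S$ in $\mathcal S$ by the non-empty parts.
\EndWhile
\State \Return $F$.
\end{algorithmic}
\caption{\textsc{Digraph FVS}}\label{alg:main}
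\end{algorithm}

The second stage is the loop of Algorithm~\ref{alg:main}. It rests on the following theorem, which is proved in Sect.~\ref{sec:divide}.

\begin{theorem}\label{thm:divide}
Given $S\subseteq V'$ with $|S|\ge2$ and $\mu(S)>0$, Algorithm \textsc{Divide} finds a profitable division of $S$ in polynomial time.
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}
We begin with the properties of the potential.

\begin{lemma}\label{lem:range}
For every $S\subseteq V'$ we have $0\le\Phi(S)\le\mu(S)\ln\alpha$.
\end{lemma}
\begin{proof}
We may assume $\mu(S)>0$. For the lower bound, let $I=\{v\}$ with probability $\mu(v)/\mu(S)$. For the upper bound, Jensen's inequality shows that the sum in \eqref{eq:phi} is at most $\mu(S)\ln\sum_v\Pr[v\in I]$, and $\sum_v\Pr[v\in I]\le\alpha$.
\end{proof}

\begin{lemma}\label{lem:entropy}
Let $E,X\subseteq V'$ be disjoint. Then $\Phi(E\cup X)\ge\Phi(E)+\Phi(X)$. Moreover, suppose that $\eta=\mu(E)>0$, let $\xi=\mu(X)$, and let $\nu$ be the mass of the vertices of $X$ that have a neighbour in $E$. Then
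\[
\Phi(E\cup X)\ge\Phi(E)+\Phi(X)+\eta\ln\frac{\eta+\xi}{\eta+\nu}.
\]
\end{lemma}
\begin{proof}
The first statement is clear if $\mu(E)=0$, and otherwise follows from the second because $\nu\le\xi$. Let $I_E$ and $I_X$ attain the maxima for $E$ and $X$. With probability $\eta/(\eta+\nu)$, let $I$ consist of $I_E$ and the vertices of $I_X$ that have no neighbour in $E$. Otherwise let $I=I_X$. The set $I$ is independent. Substituting it in \eqref{eq:phi} gives
\[
\Phi(E\cup X)-\Phi(E)-\Phi(X)\ge\eta\ln\frac{\eta+\xi}{\eta+\nu}+\xi\ln\Big(1+\frac\eta\xi\Big)-\nu\ln\Big(1+\frac\eta\nu\Big),
\]
where $t\ln(1+\eta/t)$ is read as $0$ at $t=0$. This function of $t$ is increasing, so the last two terms have a non-negative sum.
\end{proof}

\begin{lemma}\label{lem:gain}
The gain $g$ of a division of $S$ satisfies $g\ge\Phi(S)-\sum_i\Phi(S_i)\ge0$. If $|S|\ge2$, then the following also hold.
\begin{enumerate}[(a)]
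\item If $E$ and $X$ are two parts with $\mu(E)>0$, and $\eta,\xi,\nu$ are as in Lemma~\ref{lem:entropy}, then
\[
g\ge\eta\ln\frac{\eta+\xi}{\eta+\nu}\ge\frac{\eta(\xi-\nu)}{\eta+\xi}.
\]
\item If $\{v\}$ is a part, then $g\ge\mu(v)$.
\item If $X$ is a part and some vertex of $S\setminus X$ has no neighbour in $X$, then $g\ge\mu(X)/\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have
\[
g\ge\Big(\Phi(S)-\sum_i\Phi(S_i)\Big)+\sum_i\mu(S_i)\big(\varphi(S)-\varphi(S_i)\big).
\]
The first bracket is non-negative by Lemmas~\ref{lem:range} and~\ref{lem:entropy}. Every term of the last sum is non-negative because $\varphi$ is monotone. For (a), the first bracket is at least $\Phi(E\cup X)-\Phi(E)-\Phi(X)$; now use Lemma~\ref{lem:entropy} and $\ln y\ge1-1/y$. For (b), use $\varphi(S)\ge1$ and $\varphi(\{v\})=0$. For (c), use $\alpha(X)\le\alpha(S)-1$.
\end{proof}

We can now deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:divide}. A profitable division has positive gain, so its parts are proper subsets of $S$. The sets processed by Algorithm~\ref{alg:main} are therefore distinct and form a laminar family, and there are at most $2|V|$ iterations.

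Throughout the algorithm, every cycle that avoids $F$ lies in a member of $\mathcal S$. At the end, every member is a singleton or has mass zero. In the latter case $x$ vanishes on it, since weights in $V'$ are positive. So no member contains a cycle, and $F$ is an FVS.

The first stage costs at most $OPT/\delta=\lambda\log\alpha\cdot OPT$. The gains of the second stage add up to at most $\Psi(V')\le(\ln\alpha+2)OPT$. Hence
\[
w(F)\le\lambda(\log\alpha+\ln\alpha+2)\,OPT=O(\log\alpha\log\log\alpha)\cdot OPT.
\]
If $\alpha$ is not given, we try $16,32,64,\dots$ until we reach $|V|$. We abandon any run that fails or exceeds the time bound, and return the lightest FVS found. One of the values tried lies between $\alpha(V)$ and $\max\{16,2\alpha(V)\}$. \qed

\section{The Algorithm \textsc{Divide}}\label{sec:divide}
This section proves Theorem~\ref{thm:divide}. By the choice of $C$, a division is profitable as soon as it has gain $g>0$ and cost $O(L)\cdot g$. We use this repeatedly.

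\subsection{Layers from a vertex}
Give each arc $(u,v)$ of $D[V']$ the length $(x_u+x_v)/2$, which is less than $\delta$. Let $d(u,v)$ be the distance from $u$ to $v$ in $D[V']$, truncated at $1$. A closed walk through two distinct vertices contains a cycle, so
\begin{equation}\label{eq:girth}
d(u,v)+d(v,u)\ge1\qquad\text{for all distinct }u,v\in V'.
\end{equation}
Let $B^+(v,r)=\{u:d(v,u)\le r\}$ and $B^-(v,r)=\{u:d(u,v)\le r\}$.

A \emph{cut} of $R\subseteq V'$ is a partition $(P,Z,Q)$ of $R$ with no arc from $P$ to $Q$. It is a division of cost $w(Z)$, and we call $P$ its \emph{lower side} and $Q$ its \emph{upper side}. A cut of $R$ restricts to a cut of any subset of $R$.

A function $h:V'\to\mathbb R$ is a \emph{height} if $h(u')\le h(u)+(x_u+x_{u'})/2$ for every arc $(u,u')$ of $D[V']$. For every $v$, both $d(v,\cdot)$ and $-d(\cdot,v)$ are heights. Given $h$, write $R^{\le a}=\{u\in R:h(u)\le a\}$ and $R^{<b}=\{u\in R:h(u)<b\}$. A cut $(P,Z,Q)$ of $R$ lies \emph{between $a$ and $b$} if
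\[
R^{\le a}\subseteq P,\qquad P\cup Z\subseteq R^{<b},
\]
and every out-neighbour in $V'$ of a vertex of $P$ has height less than $b$.

\begin{lemma}\label{lem:layer}
Let $h$ be a height, $R\subseteq V'$ and $b-a\ge4\delta$.
\begin{enumerate}[(a)]
\item There is a cut of $R$ between $a$ and $b$ of cost at most $2\mu(R^{<b}\setminus R^{\le a})/(b-a)$.
\item Suppose that $\mu(R^{\le a})>0$ and $\frac2{b-a}\ln\frac{\mu(R^{<b})}{\mu(R^{\le a})}\le\kappa\le\frac1{2\delta}$. Then there is a cut $(P,Z,Q)$ of $R$ between $a$ and $b$ with $w(Z)\le2\kappa\mu(P)$ and $\mu(Z)\le\mu(P)$.
\end{enumerate}
Both cuts can be found in polynomial time.
\end{lemma}
\begin{proof}
Assign to $u$ the interval $I_u=[h(u)-x_u/2,\,h(u)+x_u/2]$. For $s\in[a+\delta,b-\delta]$, let $P(s)$, $Z(s)$ and $Q(s)$ consist of the vertices of $R$ whose intervals lie below $s$, contain $s$ and lie above $s$, respectively. For an arc $(u,u')$ we have $\min I_{u'}\le\max I_u$. Hence these three sets form a cut between $a$ and $b$. Only $O(|R|)$ different cuts arise, so we can try them all.

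Let $f(s)=\sum_{u\in R}w(u)\,|I_u\cap(-\infty,s]|$. This function is continuous, and $f'(s)=w(Z(s))$ at all but finitely many points of the range. The range has length at least $(b-a)/2$, and
\[
\mu(R^{\le a})\le f(a+\delta)\le f(b-\delta)\le\mu(R^{<b}).
\]
Averaging $f'$ gives (a). Averaging $f'/f$ gives an $s$ with $w(Z(s))\le\kappa f(s)$. By \eqref{eq:light}, $f(s)\le\mu(P(s))+\delta w(Z(s))$. Since $\kappa\delta\le1/2$, we get $w(Z(s))\le2\kappa\mu(P(s))$, and then $\mu(Z(s))\le\mu(P(s))$.
\end{proof}

Fix $c=2^{-20}$. A vertex $y\in R$ is \emph{out-small in $R$} if $\mu(R\cap B^+(y,\frac1{20}))\le c\,\mu(R)$. We define \emph{in-small} in the same way with $B^-$. Many small vertices always yield a good division.

\begin{theorem}\label{thm:small}
Let $R\subseteq V'$ with $\mu(R)>0$. Suppose that the out-small vertices of $R$, or the in-small ones, have mass at least $\mu(R)/3$. Then one can find in polynomial time a division of $R$ whose gain $g$ is at least $\mu(R)/2$ and whose cost is at most $480Lg$.
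\end{theorem}

We prove this in Sect.~\ref{sec:small}. A vertex that is neither out-small nor in-small is a good pivot. For $v\in R$, let the \emph{$v$-cut} of $R$ be the cut given by Lemma~\ref{lem:layer}(a) for $h=d(v,\cdot)$, $a=\frac1{20}$ and $b=\frac{19}{20}$. It costs at most $3\mu(R)$. Its lower side contains $R\cap B^+(v,\frac1{20})$. By \eqref{eq:girth}, its upper side contains $R\cap B^-(v,\frac1{20})\setminus\{v\}$.

\subsection{Description of the dividing algorithm}
Fix $S$ as in Theorem~\ref{thm:divide}, and let $m=\mu(S)$. For $v\in S$, put
\[
p(v)=\mu\big(S\cap B^+(v,\tfrac14)\setminus\{v\}\big),\qquad q(v)=\mu\big(S\cap B^-(v,\tfrac14)\setminus\{v\}\big).
\]
By \eqref{eq:girth}, $p(v)+q(v)\le m$. The \emph{width} of $S$ is
\begin{equation}\label{eq:width}
W=\max_{0\le t\le m}\ \min_{v\in S}\ \max\{t-p(v),\ m-t-q(v)\}.
\end{equation}
Let $\theta$ be a value of $t$ that attains the maximum. The function of $t$ is piecewise linear, so $W$ and $\theta$ can be computed in polynomial time. Clearly $W\le m$. The inner maximum is at least $|t-p(v)|$, so $W>0$.

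\begin{lemma}\label{lem:ref}
For every $t\in[0,m]$ one can find a cut $(P_t,Z_t,Q_t)$ of $S$ with
\[
w(Z_t)\le8W,\qquad \mu(P_t)\ge t-W,\qquad \mu(Q_t)\ge m-t-W.
\]
\end{lemma}
\begin{proof}
Choose $v$ with $p(v)\ge t-W$ and $q(v)\ge m-t-W$. Apply Lemma~\ref{lem:layer}(a) to $S$ with $h=d(v,\cdot)$, $a=\frac14$ and $b=\frac34$. The vertices counted by $p(v)$ lie in $S^{\le a}$. By \eqref{eq:girth}, those counted by $q(v)$ lie outside $S^{<b}$. Hence $\mu(S^{<b}\setminus S^{\le a})\le2W$, and the lemma follows.
\end{proof}

We call these the \emph{reference cuts}; they need not be nested. For $t<0$ we use the cut $(\emptyset,\emptyset,S)$, and for $t>m$ the cut $(S,\emptyset,\emptyset)$. Thus
\begin{equation}\label{eq:ref}
\mu(P_t)\ge t-W\ \text{ for }t\le m,\qquad \mu(P_t)\le t+W\ \text{ for }t\ge0,
\end{equation}
and symmetric bounds hold for $Q_t$.

The algorithm searches for a vertex $v$ with $p(v)>\theta-W$ and $q(v)>m-\theta-W$, although no such vertex exists. Along the way it performs five kinds of tests. At the first test that fails, it returns a profitable division.

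\paragraph{Choosing the pivot.}
A \emph{bracket} is a division $(Z;P,R,Q)$ of $S$ such that there is no arc from $P$ to $R\cup Q$, there is no arc from $R$ to $Q$, and
\[
\mu(P)\le\theta,\qquad\mu(Q)\le m-\theta.
\]
The initial bracket has
\begin{equation}\label{eq:init}
P=P_{\theta-2W},\qquad R=Q_{\theta-2W}\cap P_{\theta+2W},\qquad Q=Q_{\theta-2W}\cap Q_{\theta+2W},
\end{equation}
and $Z$ is the rest of $S$. The first test applies to two cuts $(P_1,Z_1,Q_1)$ and $(P_2,Z_2,Q_2)$ of $S$, and the second to a bracket.
\begin{itemize}
\item[(T1)] $\mu(Q_1\cap P_2)\le\max\{0,\ \mu(P_2)-\mu(P_1)\}+2W$.
\item[(T2)] The out-small vertices of $R$ have mass less than $\mu(R)/3$, and so do the in-small vertices. Every vertex of $R$ has mass at most $c\mu(R)/2$.
\end{itemize}
If (T2) holds, we choose a \emph{pivot} $v\in R$ that is neither out-small nor in-small. To \emph{shrink} the bracket, take the $v$-cut $(R',Z',R'')$ of $R$ and add $Z'$ to $Z$. If $\mu(P\cup R')\le\theta$, the new parts are $(P\cup R',R'',Q)$. Otherwise $\mu(R''\cup Q)\le m-\theta$, and the new parts are $(P,R',R''\cup Q)$. In both cases we obtain a bracket. We shrink until $\mu(R)\le W/10$.

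\paragraph{Examining the pivot.}
Let $(Z;P,R,Q)$ be the final bracket and $v$ its pivot. We want to show that most of $Q$ reaches $v$ within distance $\frac14$. Let
\[
M(s)=\{u\in Q:d(u,v)\ge s\}.
\]
We examine these sets at geometrically increasing scales. Let $J=\log\alpha+7$. For $7\le j\le J$, put $t_j=2^jW$ and
\[
X_j=Q\cap P_{\theta+t_j},\qquad H_j=Q\cap Q_{\theta+t_j}\cap P_{\theta+t_{j+1}}\quad(j<J).
\]
Then $H_j\subseteq X_{j+1}$, and there is no arc from $X_j$ to $H_j$. For $0\le i\le L$ and $7\le j<J$, let
\[
s_i=\frac3{20}+\frac i{20L},\qquad \gamma_i=2^{-7\cdot2^i},\qquad \tau_j=\frac W8\Big(2^{-j}+\frac1{jL}\Big).
\]
The remaining tests are the following.
\begin{itemize}
\item[(T3)] $\mu(M(s_0)\cap X_j)\le2^{-11}t_j$ for all $7\le j\le J$.
\item[(T4)] For $i=0,1,\dots,L-1$ in this order: $\mu(M(s_{i+1})\cap H_j)\le\gamma_{i+1}t_j+\tau_j$ for all $7\le j<J$.
\item[(T5)] $M(\frac14)\cap Q_{\theta+t_J}=\emptyset$.
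\end{itemize}

Finally, we repeat the examination with all arcs reversed. Reversal exchanges $p$ with $q$, lower sides with upper sides, $P$ with $Q$, and each position $t$ with $m-t$. It preserves $W$, the pivot, divisions, costs and gains. So it suffices to analyse one direction.

\begin{algorithm}[htb]
\begin{algorithmic}[1]
\Require A set $S\subseteq V'$ with $|S|\ge2$ and $\mu(S)>0$.
\Ensure A profitable division of $S$. At the first failed test, the algorithm stops and returns the division constructed for that test in Sect.~\ref{sec:correct}.
\State Compute $W$, $\theta$ and the initial bracket \eqref{eq:init}.
\State Test (T1) for the reference cuts at $\theta-2W$ and $\theta+2W$.
\State Test (T2) and choose a pivot $v$.
\While{$\mu(R)>W/10$}
\State Shrink the bracket, test (T2), and choose a new pivot $v$.
\EndWhile
\For{$D$ and the reverse of $D$}
\State For $7\le j\le J$, test (T1) for $(P\cup R,Z,Q)$ and the reference cut at $\theta+t_j$.
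\State Test (T3), (T4) and (T5).
\EndFor
\end{algorithmic}
\caption{\textsc{Divide}}\label{alg:divide}
\end{algorithm}

\subsection{Proof of correctness}\label{sec:correct}
We first bound the cost of the brackets. Let $K=16+48/c$. By \eqref{eq:light} and the choice of $C$, every subset of $V'$ of weight at most $KW$ has mass at most $W/10$.

\begin{lemma}\label{lem:bracket}
As long as no test has failed, the current bracket satisfies $w(Z)\le KW$ and $cW/20\le\mu(R)\le8W$.
\end{lemma}
\begin{proof}
The division \eqref{eq:init} costs at most $16W$. It satisfies $\mu(P)\le\max\{0,\theta-W\}$ and $\mu(Q)\le\max\{0,m-\theta-W\}$, so it is indeed a bracket. Since $W\le m$, these bounds also give $\mu(P)+\mu(Q)\le m-W$. Hence $\mu(R)\ge W-\mu(Z)\ge W/2$. By (T1) and \eqref{eq:ref}, $\mu(R)\le8W$.

By (T2) and the choice of the pivot, both sides of the $v$-cut have mass at least $c\mu(R)/2$. A shrinking step therefore multiplies $\mu(R)$ by a factor between $c/2$ and $1-c/2$, and it adds at most $3\mu(R)$ to the cost. The total cost is at most $16W+3\cdot8W\cdot2/c=KW$. We only shrink when $\mu(R)>W/10$, which gives the lower bound on $\mu(R)$.
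\end{proof}

In the next four lemmas we assume that all earlier tests have passed.

\begin{lemma}\label{lem:T12}
If (T1) or (T2) fails, then we can construct a profitable division.
\end{lemma}
\begin{proof}
Suppose that (T1) fails. Each of the two cuts costs at most $KW$. Apply the first cut to $S$, and the second to both of its sides. The resulting division costs $O(W)$, and has the parts $E=Q_1\cap P_2$ and $X=P_1\cap Q_2$. There is no arc between $E$ and $X$ in either direction. We have $\mu(E)>2W$, and
\[
\mu(X)\ge\mu(P_1)-\mu(P_1\cap P_2)-\mu(Z_2)\ge\mu(P_1)-\mu(P_2)+\mu(E)-\mu(Z_2)>W.
\]
By Lemma~\ref{lem:gain}(a) with $\nu=0$, the gain is at least $W/2$.

Suppose that (T2) fails. If there are too many small vertices, refine the bracket by the division of $R$ from Theorem~\ref{thm:small}, and let $g$ be the gain of the latter. Then $g\ge cW/40$, and the total cost is at most $KW+480Lg=O(L)\cdot g$.

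Otherwise some $u\in R$ has $\mu(u)>c\mu(R)/2=\Omega(W)$. Refine the bracket by the $u$-cut of $R$. By \eqref{eq:girth}, $u$ has no in-neighbour on the lower side, so we can make $\{u\}$ a part at no extra cost. This division costs $O(W)$, and has gain $\Omega(W)$ by Lemma~\ref{lem:gain}(b).
\end{proof}

The final bracket has $\mu(R)\le W/10$ and $\mu(Z)\le W/10$. Hence
\begin{equation}\label{eq:Q}
\mu(P\cup R)\ge\theta-W/10,\qquad \mu(Q)\ge m-\theta-W/5.
\end{equation}
Combining this with \eqref{eq:ref}, and with (T1) for the upper bound, we obtain
\begin{equation}\label{eq:X}
\mu(X_j)\le t_j+4W,\qquad\text{and}\qquad \mu(X_j)\ge t_j-2W\ge t_j/2\quad\text{if }Q_{\theta+t_j}\ne\emptyset.
\end{equation}
For the lower bound, note that $Q_{\theta+t_j}\neq\emptyset$ implies $\theta+t_j\le m$, and that $\mu(X_j)\ge\mu(Q)+\mu(P_{\theta+t_j})-m$.

Refining the part $Q$ of the bracket by the reference cut at $\theta+t_j$ makes $X_j$ a part. Refining $Q\cap Q_{\theta+t_j}$ by the reference cut at $\theta+t_{j+1}$ then makes $H_j$ a part as well. We call this \emph{isolating} $X_j$ and $H_j$. Including the bracket, it costs at most $(K+16)W=O(W)$.

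\begin{lemma}\label{lem:T3}
If (T3) fails, then we can construct a profitable division.
\end{lemma}
\begin{proof}
Let $j$ be a failing index, and isolate $X_j$. Cut $R$ by Lemma~\ref{lem:layer}(a) with $h=-d(\cdot,v)$, $a=-\frac1{10}$ and $b=-\frac1{20}$, and let $E$ be the upper side. The total cost is $O(W)$.

The set $E$ contains $R\cap B^-(v,\frac1{20})$, and $v$ is not in-small. Hence $c^2W/20\le\mu(E)\le W/10$. There is no arc from $E$ to $X_j$. Every $u\in E$ has $d(u,v)<\frac1{10}$, so every in-neighbour $u'$ of $u$ has $d(u',v)<\frac1{10}+\delta\le s_0$. Thus no vertex of $M(s_0)\cap X_j$ has a neighbour in $E$. By Lemma~\ref{lem:gain}(a) and \eqref{eq:X}, the gain is at least $\mu(E)\cdot2^{-11}t_j/(2t_j)=\Omega(W)$.
\end{proof}

Test (T3) says that $M(s_0)$ has small density at every scale. This does not yet bound its total mass, because the scales grow. Each round of (T4) squares the density, up to an additive error. Precisely, once (T3) and the first $i$ rounds of (T4) have passed, we claim that
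\begin{equation}\label{eq:ind}
\mu(M(s_i)\cap X_j)\le\gamma_it_j+W/2\qquad\text{for all }7\le j\le J.
\end{equation}
For $i=0$ this follows from (T3). Let $i\ge1$. Considering for each $u\in X_j$ the least index $l\ge 7$ with $u\notin Q_{\theta+t_l}$, we see that
\[
X_j\subseteq X_7\cup\bigcup_{l=7}^{j-1}\big(H_l\cup Z_{\theta+t_l}\big).
\]
By (T3), the part of $M(s_i)$ in $X_7$ has mass at most $W/16$. By \eqref{eq:light}, all the sets $Z_{\theta+t_l}$ with $7\le l\le J$ together have mass at most $(\log\alpha+1)\cdot8\delta W\le W/16$. By (T4), the sets $H_l$ contribute at most $\sum_{l<j}(\gamma_it_l+\tau_l)\le\gamma_it_j+W/4$. Here we used $\sum_{l=7}^{J-1}1/l\le\ln\log\alpha\le L$. This proves \eqref{eq:ind}.

\begin{lemma}\label{lem:T4}
If (T4) fails, then we can construct a profitable division.
\end{lemma}
\begin{proof}
Suppose that round $i$ fails at index $j$, so that \eqref{eq:ind} holds for $i$. Put $\sigma=\gamma_i+2^{-j}\le1/64$. By \eqref{eq:ind} and $H_j\subseteq X_{j+1}$,
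\begin{equation}\label{eq:upper}
\mu(M(s_i)\cap X_j)\le\sigma t_j,\qquad \mu(M(s_i)\cap H_j)\le2\sigma t_j.
\end{equation}
Let $\eta_0=\mu(M(s_{i+1})\cap H_j)$. As $\gamma_{i+1}=\gamma_i^2$, the failure of the test gives
\begin{equation}\label{eq:lower}
\eta_0>\frac{(\gamma_i^2+4^{-j})t_j}8\ge\frac{\sigma^2t_j}{16}\qquad\text{and}\qquad \eta_0>\frac W{8jL}.
\end{equation}
In particular $H_j\neq\emptyset$, so $\mu(X_j)\ge t_j/2$ by \eqref{eq:X}.

Isolate $X_j$ and $H_j$. We cut $H_j$ by Lemma~\ref{lem:layer}(b) with $h=-d(\cdot,v)$, $a=-s_{i+1}$ and $b=-s_i$. By \eqref{eq:upper} and \eqref{eq:lower}, the ratio of masses in that lemma is at most $32/\sigma\le\sigma^{-2}$. So we may take $\kappa=80L\ln(1/\sigma)$. The condition $\kappa\le1/(2\delta)$ holds because $\ln(1/\sigma)\le J\le3\log\alpha$. Let $E$ be the lower side and $\eta=\mu(E)$. Then $\eta_0\le\eta\le2\sigma t_j$, and the cut costs at most $160L\,\eta\ln(1/\sigma)$.

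There is no arc from $X_j$ to $E$, and all out-neighbours of $E$ in $X_j$ belong to $M(s_i)$. By Lemma~\ref{lem:gain}(a) and \eqref{eq:upper}, the gain $g$ of the whole division satisfies
\[
g\ge\eta\ln\frac{t_j/2}{3\sigma t_j}\ge\frac\eta2\ln\frac1\sigma.
\]
So the cut of $H_j$ costs at most $320Lg$.

It remains to pay the $O(W)$ for isolating. If $\sigma>2^{-j/2}$, then the first bound in \eqref{eq:lower} gives $\eta\ge W/16$, so $g\ge W/8$. Otherwise $\ln(1/\sigma)\ge j/3$, and the second bound gives $g\ge W/(48L)$. In both cases $W=O(L)\cdot g$.
\end{proof}

We have $s_L=\frac15$, $\gamma_L\le\alpha^{-7}$ and $t_J=2^7\alpha W$. So once (T4) has passed, \eqref{eq:ind} gives
\begin{equation}\label{eq:final}
\mu(M(\tfrac15)\cap X_J)\le0.51\,W.
\end{equation}

\begin{lemma}\label{lem:T5}
If (T5) fails, then we can construct a profitable division.
\end{lemma}
\begin{proof}
Let $u\in M(\frac14)\cap Q_{\theta+t_J}$. By \eqref{eq:X}, $\mu(X_J)\ge64\alpha W$. Isolate $X_J$, and cut it by Lemma~\ref{lem:layer}(a) with $h=-d(\cdot,v)$, $a=-\frac14+\delta$ and $b=-\frac15$. By \eqref{eq:final}, the total cost is $O(W)$, and the upper side $X$ has mass at least $\alpha W$.

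There is no arc from $X\subseteq P_{\theta+t_J}$ to $u$. Every $u'\in X$ has $d(u',v)<\frac14-\delta$, whereas $d(u,v)\ge\frac14$, so there is no arc from $u$ to $X$ either. By Lemma~\ref{lem:gain}(c), the gain is at least $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:divide}]
The algorithm uses $O(\log\alpha)$ reference cuts and $O(1)$ shrinking steps. All tests and constructions take polynomial time. By Lemmas~\ref{lem:T12}--\ref{lem:T5}, it remains to show that some test fails.

Suppose that all tests pass. By (T5), $M(\frac14)\subseteq(M(\frac15)\cap X_J)\cup Z_{\theta+t_J}$. Hence $\mu(M(\frac14))\le0.51W+W/16<0.6W$. Every vertex of $Q\setminus M(\frac14)$ is counted by $q(v)$, so \eqref{eq:Q} gives
\[
q(v)\ge m-\theta-0.8W.
\]
The same argument in the reversed digraph gives $p(v)\ge\theta-0.8W$ for the same vertex $v$. Since $W>0$, this contradicts the choice of $\theta$ in \eqref{eq:width}.
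\end{proof}

\subsection{Proof of Theorem~\ref{thm:small}}\label{sec:small}
We need a weighted form of a standard Tur\'an-type bound.

\begin{lemma}\label{lem:turan}
Let $Y\subseteq V'$. Suppose that every $y\in Y$, together with its out-neighbours in $Y$, has mass at most $\beta$. Then $\mu(Y)\le2\alpha\beta$.
\end{lemma}
\begin{proof}
Let $Y'\subseteq Y$ have positive mass, and write $N^+[y]$ and $N^-[y]$ for closed neighbourhoods in $D[Y']$. Then
\[
\sum_{y\in Y'}\mu(y)\mu(N^-[y])=\sum_{y\in Y'}\mu(y)\mu(N^+[y])\le\beta\mu(Y').
\]
So some $y\in Y'$ has $\mu(N^-[y]\cup N^+[y])\le2\beta$. Starting with $Y'=Y$, repeatedly remove such a vertex and its neighbours until no mass remains. The chosen vertices are independent, so there are at most $\alpha$ rounds.
\end{proof}

By symmetry, we may assume that the set $Y$ of out-small vertices of $R$ has mass at least $\mu(R)/3$. For $0\le i\le L$, let
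\[
r_i=\frac1{20}-\frac i{40L},\qquad k_i=2^i\ln\frac1c,\qquad \beta_i=e^{-k_i}\mu(R)=c^{2^i}\mu(R).
\]
We remove layers from $R$ in phases $0,\dots,L-1$. Let $R_i$ be the set that remains at the start of phase $i$, and let $R_L$ be the set that remains at the end. We maintain that
\begin{equation}\label{eq:phase}
\mu(R_i\cap B^+(y,r_i))\le\beta_i\qquad\text{for all }y\in Y\cap R_i.
\end{equation}
This holds for $R_0=R$ by the definition of $Y$.

In phase $i$, let $R'$ be the set that currently remains. While some $y\in Y\cap R'$ has $\mu(R'\cap B^+(y,r_{i+1}))>\beta_{i+1}$, we cut $R'$ by Lemma~\ref{lem:layer}(b) with $h=d(y,\cdot)$, $a=r_{i+1}$ and $b=r_i$. The lower side becomes a \emph{layer}, and the upper side becomes the new $R'$. Since $\beta_i/\beta_{i+1}=e^{k_i}$, we may take $\kappa=80Lk_i$. This is at most $1/(2\delta)$ because $k_i=O(\log\alpha)$. Each step removes $y$, so the phase ends, and then \eqref{eq:phase} holds for $i+1$.

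The layers and $R_L$ are the parts of a division of $R$. Let $m_i$ be the total mass of the layers of phase $i$, and let $T=\sum_ik_im_i$. The cost of the division is at most $160LT$.

We next show that the layers carry much of the mass. We have $r_L\ge\delta$ and $\beta_L\le\alpha^{-20}\mu(R)$. By \eqref{eq:phase} and Lemma~\ref{lem:turan}, $\mu(Y\cap R_L)\le\mu(R)/12$. So mass at least $\mu(R)/4$ was removed. By Lemma~\ref{lem:layer}(b), at least half of it lies in layers. Since $k_0>13$, we obtain $T\ge\frac32\mu(R)$.

To bound the gain, let $E_1,E_2,\dots$ be the layers of phase $i$ in the order of their creation, and let $\xi_l=\mu(E_1\cup\dots\cup E_l)$. There is no arc from an earlier layer to $E_l$. Hence the neighbours of $E_l$ in $E_1\cup\dots\cup E_{l-1}$ are out-neighbours. These out-neighbours and $E_l$ itself lie in $R_i\cap B^+(y,r_i)$, where $y$ is the vertex used to create $E_l$. By \eqref{eq:phase}, together they have mass at most $\beta_i$. Applying Lemma~\ref{lem:entropy} to one layer at a time, we get
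\[
\Phi\Big(\bigcup_lE_l\Big)-\sum_l\Phi(E_l)\ge\sum_l\mu(E_l)\ln\frac{\xi_l}{\beta_i}\ge\int_0^{m_i}\ln\frac t{\beta_i}\,dt=m_i\Big(k_i+\ln\frac{m_i}{\mu(R)}-1\Big).
\]
For all $u\ge0$ and $k\ge 0$ we have $u\ln u\ge-uk/2-e^{-k/2}$. Use this with $u=m_i/\mu(R)$ and $k=k_i$, and sum over the phases. By the superadditivity of $\Phi$ and Lemma~\ref{lem:gain}, the gain $g$ satisfies
\[
g\ge\sum_im_i\Big(\frac{k_i}2-1\Big)-\mu(R)\sum_ie^{-k_i/2}\ge0.42\,T-2^{-9}\mu(R)\ge\frac T3.
\]
Thus $g\ge\mu(R)/2$, and the cost is at most $480Lg$. \qed

\section{Connections to Digraph Colouring}\label{sec:colour}
The \emph{dichromatic number} of a digraph is the least number of acyclic sets that cover its vertices. Berger et al.~\cite{Berger} determined which excluded subtournaments force bounded dichromatic number in tournaments, and Mnich et al.~\cite{MVV} related their layering to this theory. Harutyunyan, Le, Newman and Thomass\'e~\cite{HLNT} extended the result of Berger et al. to oriented graphs of bounded independence number. In particular, if there is no cycle of length at most three, then the dichromatic number is bounded by a function of $\alpha$. The bounds in~\cite{HLNT,CGKNT} grow factorially with $\alpha$.

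Theorem~\ref{thm:main} shows that excluding cycles up to a nearly logarithmic length removes the dependence on $\alpha$ from the fractional version of this statement. Let $\Lambda=O(\log\alpha\log\log\alpha)$ be the ratio in that theorem.

\begin{corollary}\label{cor:colour}
Let $D$ have independence number at most $\alpha$, where $\alpha\ge4$, and no cycle of length less than $\ell$. For all non-negative weights $w$, the digraph $D$ has an acyclic set of weight at least $(1-\Lambda/\ell)\,w(V)$. If $\ell\ge2\Lambda$, then the fractional dichromatic number of $D$ is at most $2$.
\end{corollary}
\begin{proof}
The vector with all entries $1/\ell$ is feasible for \eqref{lp}, which gives the first statement for rational weights, and hence for all weights. If $\ell\ge2\Lambda$, then the minimax theorem yields a random acyclic set that contains each vertex with probability at least $1/2$.
\end{proof}

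The required cycle length cannot be much smaller. Consider the $\ell$-th lexicographic power of the directed cycle of length $\ell\ge 3$. It has $\ell^\ell$ vertices and no cycle of length less than $\ell$. An acyclic set must miss one of the $\ell$ blocks at every level of the product, so it contains at most a fraction $(1-1/\ell)^\ell<1/2$ of the vertices. As $\alpha\le\ell^\ell$, the last statement of Corollary~\ref{cor:colour} fails for some $\ell=\Omega(\log\alpha/\log\log\alpha)$. We do not know whether excluding cycles of length polylogarithmic in $\alpha$ also bounds the dichromatic number itself by an absolute constant.

\end{document}
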